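# Perfect Coulomb Drag between Efros–Shklovskii Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lowest-order theory predicts that the trans-resistance of two layers with a Coulomb gap is a small fraction of the layer resistance, and that this fraction vanishes as $T\to0$. I show that it tends to one. The result is proved for the many-body master equation of two strongly disordered lattices with unscreened Coulomb interactions. No expansion in the interlayer coupling and no mean-field approximation is used. The sample size may range from $1/T$ to a stretched exponential of $1/T$. The drag is perfect because interlayer excitons escape the Coulomb gap. Counterflow therefore obeys Mott's law, with exponent $1/3$, while the layer resistance grows at least with the Efros–Shklovskii exponent $1/2$, up to logarithms. When a gate screens the interaction, the trans-resistance is bounded by Mott's law instead.

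## I. Introduction and Principal Results

Localized electrons conduct at low temperature by variable range hopping. In two dimensions a finite density of states gives Mott's law, $\ln\rho\propto T^{-1/3}$ [1]. Unscreened interactions open a soft Coulomb gap and give the Efros–Shklovskii (ES) law, $\ln\rho\propto T^{-1/2}$ [2]. The two laws are hard to separate experimentally.

Shimshoni [3] proposed to separate them by Coulomb drag, the voltage induced in one layer by a current in another [4]. Working to second order in the interlayer interaction, she found a trans-resistivity $\rho_t\propto T^2$ for Mott insulators and $\rho_t\propto T^3\exp[(T_0/T)^{1/2}]$ for ES insulators. In the ES case $\rho_t/\rho$ was estimated at $10^{-4}$–$10^{-3}$, which was taken to justify the expansion. The approach was extended to thick films [5], and a small ratio that decreases on cooling was measured in amorphous Si–Nb [6]. Raikh and von Oppen [7] questioned the use of averaged response functions. For selected few-site configurations they found drag currents comparable to the drive current, and they argued that a network does not suppress them exponentially. None of these works determines the low-temperature ratio for a disordered sample beyond weak coupling.

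*Perfect* drag is known in a different setting. Averin, Korotkov and Nazarov predicted it for coupled junction chains in Coulomb blockade, where only electron–hole pairs can move [8]. It has been observed in quantum Hall bilayers [9] and in excitonic insulators [10]. All these systems have a hard gap for charge, which an Anderson insulator lacks.

Here I show that the soft Coulomb gap is enough. Compact neutral excitations are known to evade this gap [11], but in a single layer they carry no direct current. In a double layer, an electron in one layer bound to a hole in the other is neutral and yet carries opposite currents in the two layers. Its hopping eventually dominates.

**Model.** Each layer is the lattice $\Lambda=\{1,\dots,L\}^2$, and the layers are a distance $d$ apart. The lattice constant, the electron charge, the dielectric constant and $k_B$ are set to one, and $\beta=1/T$. A site $i=(\alpha,x)$, with $\alpha=1,2$, carries an integer charge $q_i$. I call the two sites at $x$ a column. The energy is

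$$H(q)=\tfrac12\,(q-b)\cdot V(q-b).\tag{1}$$

The $N=2L^2$ offsets $b_i$ are independent and uniform on $[0,1)$. This is the usual random-offset model of a Coulomb glass [12]. The diagonal element $V_{ii}=U$ is the width of the bare band of addition energies, so it measures the disorder strength. I consider two cases.

- *ES layers:* $V_{11}(x)=V_{22}(x)=1/|x|$ for $x\ne0$, and $V_{12}(x)=(x^2+d^2)^{-1/2}$.
- *Mott layers:* a gate screens the interaction, so that $\sum_{l\ne i}|V_{il}|\le J_g$, with $J_g$ independent of $L$.

Each layer has its own left and right reservoirs. These occupy the rows of positions $x_1=0$ and $x_1=L+1$, and do not enter $H$.

A *process* $\pi$ consists of at most $n_0$ simultaneous hops, where $n_0\ge2$. Each hop stays within one layer, and different hops may be arbitrarily far apart. The process changes $q$ by $m(\pi)$ and takes a net number $s_\alpha(\pi)$ of electrons from the left reservoir of layer $\alpha$.

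The rates $w_\pi(q)$ may depend on the whole configuration. They obey detailed balance with respect to $\mu\propto e^{-\beta H}$, so the flux $F_\pi(q)=\mu(q)w_\pi(q)$ equals that of the reverse transition. Single hops have nonzero rates. With $\xi$ the localization length, I assume the following.

**(A)** $w_\pi\le\gamma\,e^{-2r/\xi}$, where $r$ is the longest hop in $\pi$.

**(B)** A single hop or an *exchange* of length $r$, with energy change $|\delta H|\le1$, has rate at least $\gamma' e^{-4r/\xi}\min(1,e^{-\beta\,\delta H})$.

An exchange is a hop $x\to x'$ in layer 1 together with the hop $x'\to x$ in layer 2. It is the cotunneling process of Ref. [8]. Its amplitude is proportional to $e^{-2r/\xi}(1/E_1+1/E_2)$, where $E_{1,2}$ are the two energy denominators. For equal initial and final energies, Eq. (1) gives $E_1+E_2=2[V_{12}(0)-V_{12}(r)]>0$, so the two orderings do not cancel.

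Assumption (A) admits both the pumping mechanism of Ref. [7] and energy transfer between distant pairs of sites. Extra powers of $T$ or $r$ in $\gamma$ and $\gamma'$ would not affect the results.

Now raise the electrochemical potentials of the left reservoirs by $v=(v_1,v_2)$, and write the steady state as $\mu(1+\beta f)$. To first order, the net flux of a transition is $\beta F_\pi(q)[v\cdot s+f(q)-f(q+m)]$. Stationarity is therefore Kirchhoff's law on a network whose nodes are many-body configurations [13]. By Dirichlet's principle, the $2\times2$ conductance matrix $G$ is given by

$$v\cdot Gv=\frac\beta2\,\inf_f\sum_{q,\pi}F_\pi(q)\,\big[v\cdot s(\pi)+f(q)-f(q+m(\pi))\big]^2 .\tag{2}$$

The matrix $G$ is positive definite, since a single electron can be passed through either layer. Let $R=G^{-1}$. The layer resistances are $R_{11}$ and $R_{22}$. The trans-resistance is $R_t=R_{21}$, which equals $v_2/I_1$ at $I_2=0$. The resistance to counterflow is

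$$R_X=R_{11}+R_{22}-2R_t .$$

**Theorem.** *Fix the model parameters and $0<\theta<1/3$. Let $T$ be sufficiently low and*

$$1/T\le L\le\exp(T^{-\theta}).\tag{3}$$

*Each of the following holds with probability at least $1-8L^{-3}$ over the offsets.*

*(a) For Mott layers with $U\ge3J_g$,*

$$|R_t|\le\exp[65\,(T_M/T)^{1/3}],\qquad T_M=6U/\xi^2 .$$

*(b) For ES layers with any $d>0$ and $U\ge U_0(d)$, put $T_0=1/\xi$, $T_X=12dU^2/\xi^2$ and*

$$\mathcal E=\left[\frac{T_0}{T\,\ln(1/T)\,\ln L}\right]^{1/2}.$$

*Then*

$$R_{11},\,R_{22}\ge e^{c\mathcal E},\tag{4}$$

$$L^{-C}\exp[c\,(T\ln L)^{-1/3}]\le R_X\le\exp[65\,(T_X/T)^{1/3}],\tag{5}$$

$$\left|\frac{R_t}{R_{\alpha\alpha}}-1\right|\le e^{-c\mathcal E/3},\qquad\alpha=1,2.\tag{6}$$

Here and below, $c$ and $C$ are positive constants independent of $T$ and $L$. The threshold $U_0(d)$ is defined in Sec. III A. Throughout the range (3),

$$\mathcal E\gg T^{-1/3}\gg\ln L .\tag{7}$$

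Equation (6) is the principal result. Equation (4) is the familiar ES law, in the one-sided form needed to reach it.

Section II proves a Mott bound for any gapless carrier and applies it to gated layers. Section III applies it to excitons and shows that charge is blocked. Section IV discusses the consequences and the limits of the result.

## II. Mott Insulators

### A. Statistics of the local potentials

Let $y=V(q-b)$ be the vector of site potentials. Changing the charges by an integer vector $n$ costs

$$\varepsilon(n)=n\cdot y+\tfrac12\,n\cdot Vn .$$

Hence $\mu(q)=1/\Theta_V(y)$, where $\Theta_V(y)=\sum_n e^{-\beta\varepsilon(n)}$.

Write $\mathbb P$ for the joint law in which $b$ is drawn first and $q$ is then drawn from $\mu$. The vector $q-b$ covers $\mathbb R^N$ exactly once, so $y$ has the density

$$p(y)=\frac1{\Theta_V(y)\det V}.\tag{8}$$

Since $\ln\Theta_V$ is convex, $p$ is log-concave. Its normalization gives an identity valid for every positive definite matrix $V$, of any size:

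$$\int\frac{dy}{\Theta_V(y)}=\det V .\tag{9}$$

Suppose that $V\ge\lambda>0$, and let $S$ be a set of sites. Keep in $\Theta_V$ only the terms with a prescribed restriction $n_S$, and integrate over the other potentials using (9). Since $\det V_{S^c}/\det V=\det(V^{-1})_S$, the marginal density obeys

$$p_S(y_S)\le\lambda^{-|S|}\exp\Big[\beta\min_{n_S}\varepsilon(n_S)\Big].\tag{10}$$

### B. Hopping of a gapless carrier

A *carrier* is an electron in one layer or an exciton. Its layer charges are $\zeta=(1,0)$, $(0,1)$ or $(1,-1)$. Creating it in column $x$ changes $q$ by $m_x=\zeta_1\mathbf e_{1x}+\zeta_2\mathbf e_{2x}$. With all other charges held fixed, this costs $\varepsilon_x=\varepsilon(m_x)$.

**Lemma 1.** *Suppose that $V\ge\lambda$ and that every $\varepsilon_x$ has probability density at least $g$ at zero, with $\lambda,g>0$ independent of $T$ and $L$. Then, with probability at least $1-4L^{-3}$,*

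$$\zeta\cdot R\zeta\le\exp[65\,(T_g/T)^{1/3}],\qquad T_g=1/(g\xi^2).$$

The proof follows the percolation picture of Ref. [14], which has been made rigorous for independent particles [15]. Here the energies are correlated and the background fluctuates. Steps 2 and 4 deal with these two problems.

*Step 1: pairs of columns.* Take $\zeta_1=1$; the remaining case is symmetric. Apply (10) to the four sites of two columns $x\ne x'$. Use the coordinates $(\varepsilon_x,\varepsilon_{x'},y_{2x},y_{2x'})$, which have unit Jacobian. The choices $n_S=0,\ \pm\mathbf e_{2x},\ \pm\mathbf e_{2x'},\ m_{x'}$ give

$$\min\varepsilon\le-\tfrac13\Big[(|y_{2x}|-\tfrac U2)_++(|y_{2x'}|-\tfrac U2)_++(-\varepsilon_{x'})_+\Big].$$

Integrating, for $t>0$,

$$\mathbb P(0<\varepsilon_x\le t,\ \varepsilon_{x'}\le t)\le\lambda^{-4}(U+6T)^2\,t\,(t+3T).\tag{11}$$

*Step 2: voids are rare.* For a set $X$ of columns, let $P(t)=\mathbb P(\varepsilon_x>t\text{ for all }x\in X)$. Then

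$$P(0)-P(t)\ge\sum_{x\in X}\Big[\mathbb P(0<\varepsilon_x\le t)-\sum_{x'\in X\setminus x}\mathbb P(0<\varepsilon_x\le t,\ \varepsilon_{x'}\le t)\Big].$$

Divide by $t$, let $t\to0$, and use (11). This gives

$$-P'(0^+)\ge|X|\,(g-CT|X|)\ge g|X|/2\qquad\text{for }|X|\le c/T .$$

Prékopa's theorem [16] states that marginals of log-concave functions are log-concave. The conditions $\varepsilon_x>t$ define a convex set in $(y,t)$. Hence $\ln P(t)$ is concave and lies below its tangent at zero. Since $P(0)\le1$,

$$P(\Delta)\le e^{-g\Delta|X|/2}\qquad(\Delta>0,\ |X|\le c/T).\tag{12}$$

No decay of correlations has been assumed.

*Step 3: a path exists.* Choose

$$\Delta=T\,(T_g/T)^{1/3},\qquad\ell=\big\lceil(10/g\Delta)^{1/2}\big\rceil\simeq\sqrt{10}\,\xi\,(T_g/T)^{1/3}.$$

Divide $\Lambda$ into a grid of blocks with sides between $\ell$ and $2\ell$. Call a block *void* if $\varepsilon_x>\Delta$ throughout it.

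Suppose that no chain of non-void blocks sharing edges joins the left side to the right. Then void blocks sharing edges or corners join the top to the bottom. In particular, there is a self-avoiding chain of $\nu=\lceil2\ln L\rceil$ void blocks.

Such a chain contains $O(T^{-\theta-2/3})\ll1/T$ columns, so (12) bounds its probability by $e^{-5\nu}$. There are at most $L^28^\nu$ chains. The total probability is therefore at most $L^{-3}$.

Next, $\varepsilon_x<-\Delta$ means $\mu(q)<e^{-\beta\Delta}\mu(q+m_x)$. The probability that this happens for some $x$ is at most $L^2e^{-\beta\Delta}\le L^{-3}$.

Call $q$ *open* if there are distinct columns $x^{(1)},\dots,x^{(k)}$, all with $|\varepsilon_x|\le\Delta$, that lead from the left reservoir to the right in steps shorter than $5\ell$. We have shown that $\mathbb P(q\text{ is not open})\le2L^{-3}$. By Markov's inequality, $\mu(\text{open})\ge1/2$ for all offsets outside a set of probability $4L^{-3}$.

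*Step 4: disjoint cycles.* For each open $q$, pass one carrier along its path:

$$q\to q+m_{x^{(1)}}\to\dots\to q+m_{x^{(k)}}\to q .$$

Each step is a single hop or an exchange. By (B), its flux is at least $\gamma'\mu(q)\,e^{-\beta\Delta-20\ell/\xi}$.

Around the cycle $f$ telescopes, so the brackets in (2) add up to $v\cdot\zeta$. There are at most $L^2+1$ steps, so their squares add up to at least $(v\cdot\zeta)^2/(L^2+1)$.

Each transition determines its background $q$, which is found by removing the moving carrier. Different cycles therefore use different terms of (2). Summing over open $q$,

$$v\cdot Gv\ge\frac{\beta\gamma'}{4(L^2+1)}\;e^{-\beta\Delta-20\ell/\xi}\,(v\cdot\zeta)^2 .$$

Now set $v=R\zeta$. The lemma follows from $1+20\sqrt{10}<65$ and $\ln L\ll T^{-1/3}$. ∎

### C. Gated layers

It remains to bound the density of states. I do this by comparison with another quadratic model, for which (9) is again exact. Two elementary inequalities are needed. For integers $j$ and $n$,

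$$|jn|\le\tfrac12(j^2-1)_++n^2 .\tag{13}$$

For a positive semidefinite matrix $M$ with $\operatorname{tr}M<1$,

$$\det(1-M)\ge1-\operatorname{tr}M .\tag{14}$$

For Mott layers, $V\ge U-J_g$. An electron on site $i$ has zero energy when $y_i=-U/2$. Put $j=2n_i-1$ and $\varphi=\sum_{l\ne i}V_{il}n_l$. The terms of $\varepsilon(n)$ that contain $n_i$ are then

$$\tfrac U8(j^2-1)+\tfrac12j\varphi+\tfrac12\varphi .$$

The last term only shifts the other potentials, which will be integrated over. By (13), the first two terms are at least

$$\Big(\frac U8-\frac{J_g}4\Big)(j^2-1)-\frac12\sum_{l\ne i}|V_{il}|\,n_l^2 .$$

At low $T$, the sum over odd $j$ contributes a factor of at most 3. Thus $\Theta_V\le3\,\Theta_{V'-D}$, where $V'$ is $V$ with site $i$ removed and $D=\operatorname{diag}|V_{il}|$.

We have $\det V'/\det V=(V^{-1})_{ii}\ge1/U$. By (8), (9) and (14), the density at zero is at least

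$$\frac{\det(V'-D)}{3\det V}\ge\frac1{3U}\Big(1-\frac{J_g}{U-J_g}\Big)\ge\frac1{6U}.$$

Lemma 1 now bounds $R_{11}$ and $R_{22}$. Since $R_t^2\le R_{11}R_{22}$, part (a) follows.

## III. Efros–Shklovskii Insulators

### A. The charge and exciton channels

Define $n_\pm=n_1\pm n_2$, $y_\pm=(y_1\pm y_2)/2$ and $V^\pm=(V_{11}\pm V_{12})/2$. Then

$$\varepsilon(n)=\sum_\pm\Big[n_\pm\cdot y_\pm+\tfrac12\,n_\pm\cdot V^\pm n_\pm\Big].$$

The antisymmetric kernel is dipolar: $0\le V^-(x)\le d^2/(4|x|^3)$ for $x\ne0$. Set

$$A=V^-(0)=\tfrac12(U-1/d),\qquad J=\sum_{x\ne0}V^-(x)<\infty .$$

Use hats for lattice Fourier transforms and $\int_{\mathbf k}$ for the average over the Brillouin zone. Then $|\hat V^--A|\le J$ and $\hat V^+=\hat V^-+\hat V_{12}$. Poisson summation gives $\hat V_{12}\ge2\pi e^{-d|\mathbf k|}/|\mathbf k|$. For $A>J$ we therefore have

$$V\ge\lambda=2(A-J),\qquad\hat V^+\ge c/|\mathbf k| .$$

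For any vector $u$ on the finite lattice,

$$u\cdot(V^+)^{-1}u=\max_\rho\,(2u\cdot\rho-\rho\cdot V^+\rho)\le\int_{\mathbf k}\frac{|\hat u|^2}{\hat V^+}.\tag{15}$$

The function $W=\hat V^+-A$ does not depend on $U$. It is integrable, is at least $-J$, and has average $1/d$. By (15) and dominated convergence,

$$A\,\big[1-A\,(V^+)^{-1}_{xx}\big]\ge\int_{\mathbf k}\frac{AW}{A+W}\longrightarrow\frac1d\qquad(U\to\infty).$$

Define $U_0(d)$ so that, for all $U\ge U_0(d)$, we have $A\ge5J$ and the last integral is at least $1/(2d)$. Then, for all $x$ and $L$,

$$1-A\,(V^+)^{-1}_{xx}\ge\frac1{2dA}.\tag{16}$$

Roughly speaking, $d$ must be smaller than the Thomas–Fermi radius, which is of order $U$.

### B. Excitons have no Coulomb gap

The exciton energy is $\varepsilon_x=2y_-(x)+2A$. At $\varepsilon_x=0$, put

$$j=n_-(x)-1,\qquad\varphi=\sum_{x'\ne x}V^-(x-x')\,n_-(x').$$

The terms of $\varepsilon(n)$ that contain $n_-(x)$ are

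$$\tfrac A2(j^2-1)+j\varphi+\varphi .$$

Again the last term only shifts the other potentials.

The first term is negative only when $j=0$. In that case $n_+(x)$ is odd, so $n_+(x)^2\ge1$. Together with (13), this bounds the first two terms from below by

$$\tfrac12(A-J)(j^2-1)_+-\tfrac A2\,n_+(x)^2-\sum_{x'\ne x}V^-(x-x')\,n_-(x')^2 .$$

For given $n_+(x)$, the integer $j$ has fixed parity. Its sum contributes a factor of at most 3 at low $T$. Hence $\Theta_V\le3\,\Theta_{\tilde V}$, where $\tilde V$ acts on $N-1$ integers: $n_+(x)$ and the charges outside column $x$. Its two channels are

$$\tilde V^+=V^+-A\,\mathbf e_x\mathbf e_x^{T},\qquad\tilde V^-=V^-\big|_{\Lambda\setminus x}-2\operatorname{diag}V^-(x-x').$$

Equations (16) and (14), with $(V^-)^{-1}_{xx}\ge1/A$, show that both are positive definite and that

$$\frac{\det\tilde V^+}{\det V^+}=1-A\,(V^+)^{-1}_{xx}\ge\frac1{2dA},$$

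$$\frac{\det\tilde V^-}{\det V^-}\ge\frac1A\Big(1-\frac{2J}{A-J}\Big)\ge\frac1{2A}.$$

The change of basis from $(n_1,n_2)$ to $(n_+,n_-)$ has determinant of modulus 2 in each column. Therefore

$$\det V=4^{L^2}\det V^+\det V^-,\qquad\det\tilde V=4^{L^2-1}\det\tilde V^+\det\tilde V^- .$$

Also $dy_{1x}\,dy_{2x}=dy_+(x)\,d\varepsilon_x$. By (8) and (9), the density of $\varepsilon_x$ at zero is at least

$$\frac{\det\tilde V}{3\det V}\ge\frac1{48\,dA^2}\ge\frac1{12\,dU^2}.\tag{17}$$

This bound is uniform in $T$ and $L$, despite the unscreened interaction. Lemma 1 with $\zeta=(1,-1)$ gives the upper bound in (5).

### C. Charge is blocked

Define the overlap

$$\Omega(m)=\sum_q\sqrt{\mu(q)\,\mu(q+m)}\ \le1 .$$

Detailed balance and (A) give

$$\sum_qF_\pi(q)\le\gamma\,e^{-2r/\xi}\,\Omega(m(\pi)).\tag{18}$$

For a new energy threshold $\Delta>0$, call $m$ *active* if $\Omega(m)\ge e^{-\beta\Delta}$. This property depends only on the offsets. The next lemma bounds the number of independent active modes in terms of capacitances.

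**Lemma 2.** *Fix integer vectors $u_1,\dots,u_\nu$, and let $\mathcal C_{ij}=u_i\cdot V^{-1}u_j$. Consider the event that there are active $m_1,\dots,m_\nu$ with $u_j\cdot m_j\ne0$ for all $j$ and $u_i\cdot m_j=0$ for $i\ne j$. Its probability is at most*

$$\nu!\,\prod_j(16\,\Delta\,\mathcal C_{jj}).$$

The proof combines the statistical tilt symmetry of disordered systems [17] with the volume argument of Aleksandrov's maximum principle [18].

*Proof.* For $t\in\mathbb R^\nu$, set $h=\sum_jt_ju_j$. With $\langle\cdot\rangle$ the thermal average, define

$$\Phi(t)=T\ln\langle e^{\beta h\cdot q}\rangle+T\ln\langle e^{-\beta h\cdot q}\rangle .$$

This function is smooth, even and convex, and $\Phi(0)=0$.

The free energy $\mathcal F(b)$ is periodic in each $b_i$. Completing the square gives

$$\Phi(t)=t\cdot\mathcal Ct+2\mathcal F(b)-\mathcal F(b+V^{-1}h)-\mathcal F(b-V^{-1}h).$$

Hence $\nabla^2\Phi=2\mathcal C+(\partial_i\partial_j\Psi)$. Here $\Psi=-\mathcal F(b+V^{-1}h)-\mathcal F(b-V^{-1}h)$ is periodic in $b$, and $\partial_j$ differentiates in $b$ along $V^{-1}u_j$.

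The cofactor matrix of a Jacobian is divergence free [19]. Denoting the offset average by a bar and integrating by parts,

$$\frac d{d\tau}\overline{\det(2\mathcal C+\tau\,\partial\partial\Psi)}=\sum_{ij}\overline{\mathrm{cof}_{ij}\,\partial_i\partial_j\Psi}=0 .$$

This yields an exact sum rule, valid for every $t$:

$$\overline{\det\nabla^2\Phi(t)}=\det(2\mathcal C).\tag{19}$$

On the other hand, the Cauchy–Schwarz inequality gives, for every $m$,

$$\langle e^{\beta h\cdot q}\rangle\langle e^{-\beta h\cdot q}\rangle\ge e^{\beta|h\cdot m|}\,\Omega(m)^2 .$$

On the event of the lemma, therefore, $\Phi(t)\ge\max_j|t_j|-2\Delta$.

Take any $\eta$ with $\sum_j|\eta_j|\le1/2$. The function $\Phi(t)-\eta\cdot t$ vanishes at zero and is positive outside the cube $|t_j|\le4\Delta$. It thus has a minimum in the cube, where $\nabla\Phi=\eta$. These vectors $\eta$ fill a volume $1/\nu!$, so

$$\int_{\rm cube}\det\nabla^2\Phi\;dt\ge1/\nu! .$$

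By (19) and Markov's inequality, the probability of the event is at most $\nu!\,(8\Delta)^\nu\det(2\mathcal C)$. Hadamard's inequality, $\det\mathcal C\le\prod_j\mathcal C_{jj}$, completes the proof. ∎

Now take $v=(1,\pm1)$. Divide $\Lambda$ into a grid of blocks with sides between $\ell$ and $2\ell$, where $\ell$ is to be chosen. For each block $B$ put

$$u_B=\sum_{x\in B}(v_1\mathbf e_{1x}+v_2\mathbf e_{2x}).$$

Let $\mathcal C_v$ be the largest of the capacitances $u_B\cdot V^{-1}u_B$.

**Lemma 3.** *If $\ell\ln L\ll L$, then with probability at least $1-L^{-3}$,*

$$v\cdot Gv\le L^{C}\left[e^{-2\ell/\xi}+\exp\Big(-\frac{c}{T\,\mathcal C_v\ln L}\Big)\right].\tag{20}$$

*Proof.* Call a process *short* if none of its hops is longer than $\ell$. Call a block $B$ *leaky* if $u_B\cdot m(\pi)\ne0$ for some short process with active $m(\pi)$. Link two leaky blocks if their distance, counted in blocks in the maximum norm, is at most $n_0$.

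*Clusters of leaky blocks are small.* Let $\nu=\lceil5\ln L\rceil$ and $\nu'=4n_0\nu$. Consider a self-avoiding chain of $\nu'$ linked blocks, and choose for each block $B_j$ a vector $m_j$ that makes it leaky.

Each $m_j$ affects at most $2n_0$ blocks. Join two indices $i\ne j$ whenever $u_{B_i}\cdot m_j\ne0$. The resulting graph has mean degree at most $4n_0-2$. By Turán's bound it has an independent set of size $\nu$, to which Lemma 2 applies.

There are at most $L^2(2n_0+1)^{2\nu'}$ chains, each with at most $2^{\nu'}$ subsets. The probability that some chain is leaky is therefore at most

$$L^2\,(K\nu\Delta\,\mathcal C_v)^\nu,\qquad K=16\,[2(2n_0+1)^2]^{4n_0}.$$

Choosing $\Delta=1/(3K\nu\,\mathcal C_v)$ makes this at most $L^{-3}$. Outside this event, every cluster spans $O(\ln L)$ blocks.

*An insulating wall.* Let $\mathcal D$ consist of the blocks in the left half of the sample, together with all clusters that meet that half. The set $\mathcal D$ contains all blocks near the left edge and none near the right edge. It splits no cluster. In (2), choose

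$$f(q)=\sum_{B\in\mathcal D}u_B\cdot q .$$

The bracket in (2) is then minus the $v$-weighted charge gained by $\mathcal D$ and the left reservoirs together.

This gain is zero for every short active process. To see this, regard the reservoir positions as two extra rows of blocks. Group the hops into connected sets, connecting two hops when they share a block. Different groups involve different blocks. Each group conserves the weighted charge and has diameter at most $n_0$ blocks.

A group that touches a reservoir lies entirely on one side of the wall. In any other group, the blocks whose weighted charge changes are leaky and mutually linked, so they too lie on one side. In both cases the group contributes zero.

Every remaining process is long or inactive. By (18), its total flux is at most $\gamma e^{-2\ell/\xi}$ or $\gamma e^{-\beta\Delta}$. Its bracket is at most $n_0$ in modulus. There are at most $L^{5n_0}$ processes, and $\beta\le L$. This proves (20). ∎

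### D. The trans-resistance

For $v=(1,1)$, the capacitance of a block is $1_B\cdot(V^+)^{-1}1_B$. The transform $\hat1_B$ is a product of two Dirichlet kernels, each bounded by $\min(2\ell,\pi/|k_a|)$. Equation (15) and $\hat V^+\ge c/|\mathbf k|$ give

$$\mathcal C_v\le C\int_{\mathbf k}(|k_1|+|k_2|)\,|\hat1_B|^2\le C\,\ell\ln\ell .$$

Take $\ell=\lceil\xi\mathcal E\rceil$. Both exponents in (20) are then at least $c\mathcal E$. By (7), the factor $L^C$ only changes $c$. The Cauchy–Schwarz inequality gives $R_{\alpha\alpha}\,(v\cdot Gv)\ge v_\alpha^2=1$, which proves (4).

For $v=(1,-1)$, we have $\mathcal C_v\le8\ell^2/\lambda$. Take $\ell=\lceil(T\ln L)^{-1/3}\rceil$ and use $R_X\,(v\cdot Gv)\ge4$. This proves the lower bound in (5).

Finally, $R_{11}-R_t=(1,0)\cdot R\,(1,-1)$, and likewise for layer 2. One more use of the Cauchy–Schwarz inequality gives

$$\left|\frac{R_t}{R_{\alpha\alpha}}-1\right|\le\left(\frac{R_X}{R_{\alpha\alpha}}\right)^{1/2}\le\exp\Big[33\,(T_X/T)^{1/3}-\tfrac12c\mathcal E\Big].$$

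By (7), this implies (6). The excluded events have total probability at most $6L^{-3}$. ∎

## IV. Discussion and Summary

The mechanism is visible in the two capacitances. The capacitance of a block of size $\ell$ for total charge grows as $\ell\ln\ell$. For opposite charges on the two layers it grows as $\ell^2$. These growth rates correspond to the hopping exponents $1/2$ and $1/3$.

An exciton pays the tunneling exponent twice, but this only changes the constant $T_X$. It cannot offset the difference between the two powers of $T$. However weak the interlayer coupling is at high temperature, the resistance matrix in the range covered by the theorem becomes nearly singular as $T\to0$.

For samples whose size is a fixed power of $1/T$ in the range (3), the results are as follows.

(a) For Mott layers, $\ln|R_t|\le CT^{-1/3}$.

(b) For ES layers,

$$\ln R_t\ge\frac{c\,(T_0/T)^{1/2}}{\ln(1/T)},\qquad\ln R_X=T^{-1/3+o(1)},\qquad\frac{R_t}{R_{11}}\to1 .$$

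Drag thus distinguishes the two insulators, as Ref. [3] proposed. In the ES case, however, the ratio $R_t/R_{11}$ tends to one instead of vanishing as a power of $T$.

The sign is also fixed. An open passive layer develops the same voltage as the drive layer. A shorted passive layer carries the current $I_2=-(R_t/R_{22})\,I_1\to-I_1$. This direction is opposite to that produced by friction between like carriers. A single ES double layer should also display both hopping laws: the ES law in parallel flow and Mott's law in counterflow.

The constants in the theorem are far from optimal, so the following estimate is heuristic. Restore the units, with $\kappa$ the dielectric constant. Use the usual percolation values $T_0\approx6.5e^2/\kappa\xi$ and $T_X\approx14/[g(\xi/2)^2]$. Suppose that the exciton density of states $g$ is at most of the order of the geometric value $\kappa/4\pi e^2d$. The two hopping laws then cross at $T^*\sim T_0^3/T_X^2$, where

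$$\ln R\sim T_X/T_0\gtrsim100\,d/\xi .$$

A measurable resistance at the crossover requires $\xi$ to be at least several times $d$. This points to thin barriers near the onset of the insulating state. The sample of Ref. [6] had $\xi\approx d\approx100$ Å and would lie far above $T^*$, so its small drag ratio does not conflict with the theorem. In practice, interlayer leakage and slow equilibration would both have to be controlled.

Finally, the theorem has limits. It concerns linear response about thermal equilibrium in the hopping model (1), at strong disorder, with rates obeying (A) and (B). The range (3) extends far beyond any power of the hopping length, but I have not treated the limit $L\to\infty$ at fixed $T$. No upper bound matching (4) is proved; none is needed for the ratio (6). For Mott layers the bound leaves open whether the drag vanishes or diverges as $T\to0$.

## References

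[1] N. F. Mott, Philos. Mag. **19**, 835 (1969).

[2] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975); B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[3] E. Shimshoni, Phys. Rev. B **56**, 13301 (1997); cond-mat/9705177.

[4] B. N. Narozhny and A. Levchenko, Rev. Mod. Phys. **88**, 025003 (2016).

[5] Y. Zou, G. Refael and J. Yoon, arXiv:1005.2597.

[6] K. Elsayad, J. P. Carini and D. V. Baxter, arXiv:0802.4073.

[7] M. E. Raikh and F. von Oppen, Phys. Rev. Lett. **89**, 106601 (2002).

[8] D. V. Averin, A. N. Korotkov and Yu. V. Nazarov, Phys. Rev. Lett. **66**, 2818 (1991).

[9] D. Nandi *et al.*, Nature **488**, 481 (2012).

[10] P. X. Nguyen *et al.*, Science **388**, 274 (2025); R. Qi *et al.*, Science **388**, 278 (2025).

[11] A. L. Efros, J. Phys. C **9**, 2021 (1976).

[12] J. Zhang and B. I. Shklovskii, cond-mat/0403703; T. Chen, B. Skinner and B. I. Shklovskii, arXiv:1204.4935.

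[13] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[14] V. Ambegaokar, B. I. Halperin and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[15] A. Faggionato, H. Schulz-Baldes and D. Spehner, math-ph/0407058; A. Faggionato and P. Mathieu, math-ph/0608033; A. Faggionato, arXiv:2301.06318.

[16] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[17] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[18] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Sec. 9.1.

[19] L. C. Evans, *Partial Differential Equations* (AMS, 1998), Sec. 8.1.4.
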